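\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{On the Exact Error of the Weak Value Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bauml showed, for Gaussian and qubit probes, that the norm error of the weak value approximation to the joint system--probe state vanishes with the coupling $\epsilon$. Here I prove convergence for every probe and every postselection measurement, and I determine the size of the error. For each probe of finite variance I find the best constant $\kappa$ in the bound $\kappa\,\epsilon\,\Delta A$, valid at all couplings, in all dimensions and for all postselections. For the qubit probe, $\kappa=2\max_{a>0}(1-\cos a)/a\approx1.449$. For a fixed experiment I give a two-sided error law, with necessary and sufficient conditions for the error to be $o(\epsilon)$ and $O(\epsilon^2)$. The second-order accuracy known for a single postselected outcome can fail for the joint state: the error has order $\epsilon^{3/2}$ in the presence of nodes, and $\epsilon^2\sqrt{\ln(1/\epsilon)}$ in the presence of vortices. With a Gaussian probe, no other complex pointer shift improves these orders.
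\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: How Wrong Is the Weak Value?}

\subsection{The Players and the Claims}

A weak measurement couples an observable $A$ of a system in the state $\psi$ to an observable $D$ of a probe in the state $\Omega$. With $\hbar=1$, the interaction produces
\begin{equation}
\Psi=e^{i\epsilon A\otimes D}\,\psi\otimes\Omega .
\end{equation}
The system is then measured again, or postselected. The weak value approximation \cite{AAV} replaces $A$ in the exponent by a number that depends on the outcome. My aim is to find what this replacement costs.

All Hilbert spaces below are separable. The operators $A$ and $D$ are self-adjoint, and may be unbounded or degenerate. I write the system space as $L^2(X,dx;\mathcal G)$, where $X$ is the set of postselection outcomes and the Hilbert space $\mathcal G$ holds whatever the postselection leaves unresolved. For an orthonormal basis, $dx$ is counting measure, $\mathcal G=\CC$ and $\psi(\phi)=\av{\phi|\psi}$. Mixed states and general positive operator valued measures (POVMs) also fit this form: purify the states, embed the system by Naimark's dilation, and extend $A$ by zero.

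For $\psi$ in the domain of $A$, define the weak value $w$ and the remainder $\chi$ by
\begin{equation}
w(x)=\frac{\av{\psi(x),(A\psi)(x)}}{\|\psi(x)\|^2},\qquad \chi=A\psi-w\psi,\qquad \delta=\|\chi\|,
\end{equation}
with $w(x)=0$ where $\psi(x)=0$. For a basis, $w=\av{\phi|A|\psi}/\av{\phi|\psi}$, and $\chi$ is the part of $A\psi$ on the \emph{dark} outcomes, those orthogonal to $\psi$. Let $\EE$ denote the average under $\|\psi(x)\|^2dx$. Since $\chi(x)\perp\psi(x)$,
\begin{equation}
\EE|w|^2+\delta^2=\|A\psi\|^2. \label{eq:pyth}
\end{equation}

For $z=\alpha+i\beta$, the normalized shifted probe is
\begin{equation}
\Omega_z=\frac{f_z(D)\Omega}{\|f_z(D)\Omega\|},\qquad f_z(d)=e^{izd}.
\end{equation}
A probe with heavy tails may lie outside the domain of $e^{-\beta D}$. For such $\beta$, and only then, I use $f_z(d)=e^{i\alpha d}\min(e^{-\beta d},e)$ instead. The approximate state and its error are
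\begin{equation}
\Phi(x)=\psi(x)\otimes\Omega_{\epsilon w(x)},\qquad E=\|\Psi-\Phi\| .
\end{equation}
The main result of Bauml \cite{Bauml} is that $E\to0$ for a basis of postselections and two particular probes. These are the von Neumann probe (a centered Gaussian, with $D$ the position) and the qubit probe ($D=\sigma_x$ and $\Omega=|+\rangle_z$).

Let $\Delta A$ be the standard deviation of $A$ in $\psi$. Put $\av D=\av{\Omega,D\Omega}$, $\sigma=\|D\Omega\|$ and $m_4=\|D^2\Omega\|^2$, and exclude the trivial case $\sigma=0$. Define also
\begin{equation}
F(z)=\|(1+izD)\Omega-\Omega_z\|^2,\qquad
\Lambda^2=\epsilon^2\sigma^2\delta^2+\EE\,\frac{|\epsilon\sigma w|^4}{1+|\epsilon\sigma w|^2},\qquad
r=\tfrac12\epsilon^2\sqrt{m_4}\,\|A^2\psi\| .
\end{equation}
Limits are taken as $\epsilon\to0^+$. The sign $\sim$ means that a ratio tends to one, and $\asymp$ that it stays between positive constants.

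\medskip\noindent\textbf{Result 1 (a fixed experiment).}
\begin{enumerate}
\item[(a)] $E\to0$ for every probe and every postselection.
\item[(b)] If $\|A\psi\|$ and $\sigma$ are finite, then
\begin{equation}
\lim E^2/\epsilon^2=\sigma^2\delta^2+\av D^2\,\EE(\Im w)^2 . \label{eq:first}
\end{equation}
Thus $E=o(\epsilon)$ if and only if $\delta=0$ and $\av D\,\Im w=0$ almost surely.
\item[(c)] Suppose that $\|A^2\psi\|$ and $m_4$ are finite, and that $\av D\,\Im w=0$ almost surely. There is a constant $M$, depending only on the probe, such that for every $\epsilon>0$,
\begin{equation}
\tfrac12\Lambda-r\le E\le M\Lambda+r . \label{eq:law}
\end{equation}
Moreover, $E=O(\epsilon^2)$ if and only if $\delta=0$ and $\EE|w|^4<\infty$. Otherwise $E\asymp\Lambda$ and $E/\epsilon^2\to\infty$.
\item[(d)] For the von Neumann probe, (c) holds with $M=\sqrt5$. If also $\mathcal G=\CC$, then every vector of the form $\Phi'(x)=b(x)\Omega_{z(x)}$, with arbitrary complex $b(x)$ and $z(x)$, satisfies $\|\Psi-\Phi'\|\ge\Lambda/5-r$.
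\end{enumerate}

\noindent\textbf{Result 2 (all experiments at once).} Fix a probe with $\sigma<\infty$. Let $\kappa$ be the least constant such that
\begin{equation}
E\le\kappa\,\epsilon\,\Delta A \label{eq:uniform}
\end{equation}
for all systems, observables, preselections, postselections and couplings $\epsilon>0$. Then $\kappa$ is finite, and it is given exactly by Eqn.~\ref{eq:kappa}, which involves the probe alone. For the two standard probes,
\begin{equation}
\kappa_{\rm qubit}=2\max_{a>0}\frac{1-\cos a}{a}\approx1.449,\qquad
1.4\,\sigma<\kappa_{\rm vN}\le\frac{3+\sqrt{13}}{4}\,\sigma<1.66\,\sigma .
\end{equation}

\noindent\textbf{Result 3 (anomalous rates).} Let $\av D=0$, and let $m_4$ and $\|A^2\psi\|$ be finite. In (a) and (b), postselect on position in $L^2(\RR^n)$. There, assume that $\psi$ is $C^1$ with compact zero set $Z$, that $A\psi$ is continuous and not identically zero on $Z$, and that $|w|^4|\psi|^2$ is integrable outside some bounded set. Let $dS$ be surface measure on $Z$, or counting measure if $Z$ is finite.
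\begin{enumerate}
\item[(a)] \emph{Nodes.} If $\psi$ is real and $\nabla\psi\ne0$ on $Z$, then
\begin{equation}
E^2\sim\epsilon^3\int_Z\frac{J(A\psi)}{|\nabla\psi|}\,dS,\qquad J(b)=\int_\RR s^2F(b/s)\,ds . \label{eq:node}
\end{equation}
\item[(b)] \emph{Vortices.} If $\nabla\Re\psi$ and $\nabla\Im\psi$ are linearly independent on $Z$, then
\begin{equation}
E^2\sim\frac\pi4(2m_4+\sigma^4)\,\epsilon^4\ln\frac1\epsilon\int_Z\frac{|A\psi|^4}{|\nabla\Re\psi\wedge\nabla\Im\psi|}\,dS . \label{eq:vortex}
\end{equation}
\item[(c)] \emph{Random bases.} In any finite dimension, if $\Delta A>0$, the Haar average over postselection bases is
\begin{equation}
\overline{E^2}\sim\left(m_4+\tfrac12\sigma^4\right)(\epsilon\Delta A)^4\ln\frac1\epsilon . \label{eq:haar}
\end{equation}
\end{enumerate}

\subsection{A Short History of Small Errors}

Aharonov, Albert and Vaidman \cite{AAV} obtained the approximation by truncating a power series. Duck, Stevenson and Sudarshan \cite{Duck} revised the conditions for doing so. It is well understood that the approximation fails for an outcome with $\epsilon\sigma|w|\gtrsim1$. Wu and Li \cite{WuLi} and Kofman, Ashhab and Nori \cite{Kofman} computed pointer statistics in that regime, and Hanashiro and Hofmann \cite{Hanashiro} recently followed them from weak to strong coupling. Haapasalo, Lahti and Schultz \cite{Haapasalo} established the weak limit of conditional pointer averages rigorously, for general observables.

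The closest quantitative result is that of Vaidman \emph{et al.} \cite{Vaidman}. For a general probe and one fixed pure postselection not orthogonal to $\psi$, they found that the Bures angle between the exact and shifted probe states has the leading term
\begin{equation}
\tfrac12\epsilon^2\left|(A^2)_w-w^2\right|\sqrt{m_4-\sigma^4},
\end{equation}
where $(A^2)_w$ is the weak value of $A^2$. They also noted a first-order discrepancy for mixed selections. Their expansion is not uniform in the outcome, so it cannot simply be summed over outcomes. Result~3 shows that the joint state can in fact have a different order of error.

Bauml \cite{Bauml} posed the problem for the joint state and left other probes open. The main theorem there gives no rate. An appendix gives a bound of order $\epsilon$ for one outcome, with a constant that diverges as $\av{\phi|\psi}\to0$. As we shall see, $E\to0$ remains true when $w$ is replaced by any function whatever, so a rate is needed to single out the weak value. I know of no earlier sharp bound that is uniform over postselections, and no earlier form of Eqn.~\ref{eq:law} or of Result~3.

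\subsection{The Road Ahead}

Sections \ref{sec:general} and \ref{sec:worst} treat a general probe. Sections \ref{sec:gauss} and \ref{sec:qubit} specialize to the von Neumann and qubit probes, completing Results 1 and 2. Section \ref{sec:nodes} proves Result 3, and Section \ref{sec:stat} draws the consequences for measured probabilities. Two supporting calculations are kept for the appendices.

\section{A Derivation with the Constants Left In}

\subsection{Preamble: Any Probe at All}\label{sec:general}

Appendix \ref{ap:taylor} proves the following expansions as $z\to0$:
\begin{align}
\Omega_z&=\Omega+o(1) &&\text{always},\label{eq:t0}\\
\Omega_z&=\Omega+(izD+\beta\av D)\Omega+o(|z|) &&\text{if }\sigma<\infty,\label{eq:t1}\\
\Omega_z&=(1+izD)\Omega-\varrho(z)+o(|z|^2) &&\text{if }m_4<\infty\text{ and }\beta\av D=0,\label{eq:t2}
\end{align}
where
\begin{equation}
\varrho(z)=\left(\tfrac12z^2D^2+\beta^2\sigma^2\right)\Omega,\qquad
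\|\varrho(z)\|^2=\tfrac14m_4|z|^4+\sigma^4\alpha^2\beta^2 . \label{eq:rho}
\end{equation}

By Eqn.~\ref{eq:t0} and bounded convergence, $\|\Phi-\psi\otimes\Omega\|^2=\EE\|\Omega_{\epsilon w}-\Omega\|^2\to0$. Strong continuity gives $\Psi\to\psi\otimes\Omega$. This proves Result 1(a). The argument needs only that $w$ be finite and measurable, so it also covers weak values defined for $\psi$ outside the domain of $A$.

From now on $\sigma$ and $\|A\psi\|$ are finite. For $z\neq0$, define
\begin{equation}
v(z)=\frac{\Omega_z-\Omega}{z},\qquad v(\infty)=0 .
\end{equation}
This function is bounded, by Eqn.~\ref{eq:t1} near zero and by $\|v(z)\|\le2/|z|$ elsewhere. Since $\EE|w|^2<\infty$, dominated convergence gives
\begin{equation}
\frac{\Phi-\psi\otimes\Omega}{\epsilon}\to\psi\otimes\left(iwD+\av D\,\Im w\right)\Omega .
\end{equation}
Stone's theorem gives $(\Psi-\psi\otimes\Omega)/\epsilon\to iA\psi\otimes D\Omega$. Subtracting,
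\begin{equation}
\frac{\Psi-\Phi}{\epsilon}\to i\chi\otimes D\Omega-\av D(\Im w)\,\psi\otimes\Omega .
\end{equation}
The two terms are orthogonal at each $x$, which proves Eqn.~\ref{eq:first}.

Now adopt the hypotheses of Result 1(c), and let $L=(1+i\epsilon A\otimes D)\psi\otimes\Omega$. The inequality $|e^{iy}-1-iy|\le y^2/2$ gives $\|\Psi-L\|\le r$. Furthermore,
\begin{equation}
L(x)-\Phi(x)=i\epsilon\chi(x)\otimes D\Omega+\psi(x)\otimes\left[(1+i\epsilon wD)\Omega-\Omega_{\epsilon w}\right] \label{eq:split}
\end{equation}
is an orthogonal sum. Therefore
\begin{equation}
|E-R|\le r,\qquad R^2=\|L-\Phi\|^2=\epsilon^2\sigma^2\delta^2+\EE F(\epsilon w). \label{eq:R}
\end{equation}

When $\beta\av D=0$, we have $\|(1+izD)\Omega\|^2=1+|\sigma z|^2$. Comparing norms gives the lower bound in
\begin{equation}
\frac14\,\frac{|\sigma z|^4}{1+|\sigma z|^2}\le\left(\sqrt{1+|\sigma z|^2}-1\right)^2\le F(z)\le M^2\frac{|\sigma z|^4}{1+|\sigma z|^2}. \label{eq:F}
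\end{equation}
The upper bound holds for some $M$ because $F=O(|z|^4)$ near zero, by Eqn.~\ref{eq:t2}, while $F\le(\sigma+\sup\|v\|)^2|z|^2$ everywhere. Hence $\Lambda/2\le R\le M\Lambda$, and Eqn.~\ref{eq:law} follows.

If $\delta>0$ or $\EE|w|^4=\infty$, monotone convergence shows that $\Lambda/\epsilon^2\to\infty$. Then $r$ is negligible and $E\sim R\asymp\Lambda$. If instead $\delta=0$ and $\EE|w|^4<\infty$, then Eqn.~\ref{eq:F} permits dominated convergence in Eqn.~\ref{eq:split}, with the finite limit
\begin{equation}
\lim E/\epsilon^2=\left\|\psi\otimes\varrho(w)-\tfrac12A^2\psi\otimes D^2\Omega\right\| .
\end{equation}
This completes Result 1(c).

Every exponent $1<p<2$ occurs, even for observables of rank two. On a probability space, take $\psi=1$ and a function $w$ of mean zero with $\Pr(|w|>t)\asymp t^{-2p}$ for large $t$. The observable $A=|w\rangle\langle1|+|1\rangle\langle w|$ has weak value $w$, and integrating the tail gives $E\asymp\Lambda\asymp\epsilon^p$ for any centered probe with $m_4<\infty$.

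\subsection{The Worst of All Postselections}\label{sec:worst}

For a probability measure $\mu$, define the mean and the covariance operator of $v$ by
\begin{equation}
\bar v_\mu=\int v\,d\mu,\qquad C_\mu=\int|v-\bar v_\mu\rangle\langle v-\bar v_\mu|\,d\mu .
\end{equation}
I shall prove that
\begin{equation}
\kappa^2=\sup_{\mu,\nu}\Gamma(\mu,\nu),\qquad
\Gamma(\mu,\nu)=\|\bar v_\mu-\bar v_\nu\|^2+\tr C_\mu+\tr C_\nu+2\left\|C_\mu^{1/2}C_\nu^{1/2}\right\|_1 . \label{eq:kappa}
\end{equation}
Here $\mu$ and $\nu$ range over finitely supported probability measures on $\RR\setminus\{0\}$ and $\CC\setminus\{0\}$ respectively, and $\|\cdot\|_1$ is the trace norm.

The proof uses Uhlmann's theorem \cite{Uhlmann} in the following form. If two vectors in a tensor product have reduced operators $C$ and $C'$ on the second factor, their inner product has modulus at most $\|C^{1/2}C'^{1/2}\|_1$. If the first factor is finite-dimensional, this modulus is attained, with any desired phase, after a suitable unitary on that factor is applied to one of the vectors.

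\emph{The upper bound.} For real $a$ we have $\Omega_{z-a}=e^{-iaD}\Omega_z$. Replacing $A$ by $A-a$ therefore multiplies $\Psi$ and $\Phi$ by the same unitary, so I may take $A$ to have mean zero. If $\Delta A=0$, then $E=0$. Otherwise set
\begin{equation}
\eta=\frac{A\psi}{\Delta A},\qquad U=\frac{\Psi-\psi\otimes\Omega}{\epsilon\Delta A},\qquad V=\frac{\Phi-\psi\otimes\Omega}{\epsilon\Delta A},
\end{equation}
so that $\|\eta\|=1$ and $E=\epsilon\Delta A\,\|U-V\|$. With $P$ the spectral measure of $\epsilon A$, we have the exact expressions
\begin{equation}
U=\int dP(a)\,\eta\otimes v(a),\qquad V(x)=\frac{w(x)\psi(x)}{\Delta A}\otimes v(\epsilon w(x)). \label{eq:UV}
\end{equation}

Let $\mu$ be the spectral distribution of $\epsilon A$ in $\eta$. Let $\nu$ be the distribution of $\epsilon w$ under the weight $|w|^2\|\psi(x)\|^2dx/(\Delta A)^2$, together with a mass $\delta^2/(\Delta A)^2$ at $\infty$. By Eqn.~\ref{eq:pyth}, $\nu$ is a probability measure. Neither measure has an atom at zero.

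By Eqn.~\ref{eq:UV}, the reduced operator of $U$ on the probe is $\int|v\rangle\langle v|\,d\mu$, and its partial inner product with $\eta$ is $\bar v_\mu$. The same holds for $V$ and $\nu$. Consequently
\begin{equation}
U=\eta\otimes\bar v_\mu+U',\qquad V=\eta\otimes\bar v_\nu+V', \label{eq:prime}
\end{equation}
where $U'$ and $V'$ have their system factors in $\eta^\perp$ and have reduced operators $C_\mu$ and $C_\nu$. Uhlmann's inequality now gives $\|U-V\|^2\le\Gamma(\mu,\nu)$.

It is enough to consider finite supports. The function $v$ is bounded, measurable and vanishes at infinity. It is thus an $L^2(\nu)$ limit of simple functions with values in $v(\CC\setminus\{0\})$, and likewise for $\mu$ and $v(\RR\setminus\{0\})$. Under these limits the means converge in norm and the covariances converge in trace norm, so $\Gamma$ converges.

\emph{The lower bound.} Take $\mu$ with atoms $a_j$ of weight $p_j>0$, and $\nu$ with atoms $z_j$ of weight $q_j>0$. After splitting atoms, both are indexed by $j=1,\dots,n$. In $\CC^n$, choose a unit vector $\eta$ and orthonormal bases $\{e'_j\}$ and $\{e_j\}$ with
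\begin{equation}
\eta=\sum_j\sqrt{p_j}\,e'_j=\sum_j\sqrt{q_j}\,e_j .
\end{equation}
The vectors $U_0=\sum_j\sqrt{p_j}\,e'_j\otimes v(a_j)$ and $V_0=\sum_j\sqrt{q_j}\,e_j\otimes v(z_j)$ decompose as in Eqn.~\ref{eq:prime}. By Uhlmann's theorem, we can rotate the $e_j$ by a unitary fixing $\eta$ so that $\|U_0-V_0\|^2=\Gamma(\mu,\nu)$.

It remains to realize these vectors in an experiment. Adjoin a basis vector $e_0$, and postselect in the basis $e_0,\dots,e_n$. Put $B=\sum_ja_j|e'_j\rangle\langle e'_j|$ and $\xi=\sum_j\sqrt{q_j}\,z_j^{-1}e_j$. For small $t>0$, define
\begin{equation}
\psi_t=\sqrt{1-t^2\|\xi\|^2}\,e_0+t\xi,\qquad \eta_t=\eta+b_te_0,
\end{equation}
where $b_t=O(t)$ is chosen to make $\eta_t\perp\psi_t$. With $\Pi_t=1-|\psi_t\rangle\langle\psi_t|$, let
\begin{equation}
\epsilon A=\Pi_tB\Pi_t+t\left(|\eta_t\rangle\langle\psi_t|+|\psi_t\rangle\langle\eta_t|\right).
\end{equation}
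Then $\epsilon A\psi_t=t\eta_t$. Hence $A$ has mean zero in $\psi_t$, and $\epsilon w(e_j)=z_j$ exactly for $j\ge1$.

As $t\to0$, we have $\epsilon A\to B$ and $\eta_t\to\eta$. On the real line $v$ is continuous, with $v(0)=iD\Omega$, so $U\to U_0$. The outcome $e_0$ contributes $O(t)$ to $V$, so $V\to V_0$. Thus $E^2/(\epsilon\Delta A)^2\to\Gamma(\mu,\nu)$, and Eqn.~\ref{eq:kappa} is proved.

Two simpler bounds will do the remaining work. For any probe vector $\omega$,
\begin{equation}
\sup_{a\in\RR,\,z\in\CC}\|v(a)-v(z)\|\le\kappa\le\sup_{a\in\RR}\|v(a)-\omega\|+\sup_{z\in\CC}\|v(z)-\omega\|, \label{eq:sandwich}
\end{equation}
where $a$ and $z$ are nonzero. The left side is the case $n=1$, which uses only two-level systems. The right side follows from the triangle inequality, since $\|U-\eta\otimes\omega\|^2=\int\|v-\omega\|^2d\mu$ and similarly for $V$. In particular, $\kappa<\infty$.

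\subsection{The von Neumann Probe}\label{sec:gauss}

Rescale so that $\sigma=1$. A Gaussian integral gives, for $z'=\alpha'+i\beta'$,
\begin{equation}
\av{\Omega_{z'},(1+izD)\Omega}=(1+z\overline{z'})\,e^{-|z'|^2/2+i\alpha'\beta'} . \label{eq:overlap}
\end{equation}
Write $t=|z|^2/2$, so that $\cos(\alpha\beta)\ge1-t^2/2$. For real $\gamma$,
\begin{equation}
\|\Omega_z-(1+i\gamma zD)\Omega\|^2=2+2\gamma^2t-2(1+2\gamma t)e^{-t}\cos(\alpha\beta). \label{eq:gamma}
\end{equation}
I need three inequalities for $t\ge0$:
\begin{equation}
e^t(1-t)\le1-\tfrac{t^2}2,\qquad e^t\left(1-\tfrac t2\right)\le1+\tfrac t2,\qquad
e^t\left(1-\tfrac{3t}4\right)\le\left(1+\tfrac t2\right)\left(1-\tfrac{t^2}2\right). \label{eq:three}
\end{equation}
The first two follow by discarding nonpositive Taylor coefficients on the left. For the third, discard the terms beyond $t^4$, which are negative. The right side exceeds what remains by $\frac t{24}[2t(t-1)^2+3t^2-8t+6]\ge0$.

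Take $\gamma=1/4$ and $\omega=iD\Omega/4$, and divide Eqn.~\ref{eq:gamma} by $|z|^2$. The second inequality gives $\|v(a)-\omega\|^2\le9/16$ for real $a$. The third gives $\|v(z)-\omega\|^2\le13/16$ for complex $z$. Hence $\kappa\le(3+\sqrt{13})/4$. In the other direction, Eqn.~\ref{eq:overlap} and $\av{\Omega_a,\Omega_z}=\av{\Omega,\Omega_{z-a}}$ yield
\begin{equation}
\|v(-1)-v(1+i)\|^2=4-3e^{-1/2}+e^{-1}(\sin1-2\cos1)+e^{-5/2}(\cos2-\sin2)>1.98 .
\end{equation}
So $\kappa>1.4$, as claimed in Result 2.

For Result 1(d), put $\rho=|z|$. The first inequality in Eqn.~\ref{eq:three} gives $e^{-t}\cos(\alpha\beta)\ge1-t$. With $\gamma=1$, this implies $F\le\rho^4$. With $\gamma=0$, it implies $\|v\|\le1$, and so $F\le4\rho^2$. Together these give $F\le5\rho^4/(1+\rho^2)$, so $M=\sqrt5$ is admissible.

Next, consider the distance from $(1+izD)\Omega$ to the set of all vectors $b\,\Omega_{z'}$. By Eqn.~\ref{eq:overlap}, its square is
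\begin{equation}
G=1+\rho^2-\max_{\tau\ge0}(1+\rho\tau)^2e^{-\tau^2}.
\end{equation}
The maximizer satisfies $\tau(1+\rho\tau)=\rho$, so $\rho/(1+\rho)\le\tau<1$. Using $(1+\rho\tau)^2\le(1+\rho^2)(1+\tau^2)$, we find
\begin{equation}
G\ge(1+\rho^2)\left[1-(1+\tau^2)e^{-\tau^2}\right]\ge\frac{(1+\rho^2)\tau^4}{2e}\ge\frac1{8e}\,\frac{\rho^4}{1+\rho^2}.
\end{equation}
Dividing by $\rho^2$ and letting $\rho\to\infty$ covers the dark outcomes. Integration over $x$ gives $\|L-\Phi'\|^2\ge\Lambda^2/(8e)$. Since $8e<25$, Result 1(d) follows. Whenever the error is worse than second order, then, no change of shifts or amplitudes improves it by more than a constant factor.

\subsection{The Qubit Probe}\label{sec:qubit}

Here
\begin{equation}
\Omega_z=\frac{\cos z\,\Omega+i\sin z\,D\Omega}{\sqrt{\cosh2\beta}} .
\end{equation}
For $a>0$ we have $\|v(a)-v(-a)\|=2(1-\cos a)/a$, so Eqn.~\ref{eq:sandwich} gives the lower bound in Result 2. For the upper bound, I must show that complex weak values and larger systems do no worse.

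Let $a_*$ solve $\tan(a_*/2)=a_*$ with $2.33<a_*<2.332$. Such a root exists because $\tan1.165<2.33$ and $\tan1.166>2.332$. Define
\begin{equation}
c=\frac2{1+a_*^2},\qquad k=c(1-c),\qquad \lambda=ca_* .
\end{equation}
The half-angle formulas give
\begin{equation}
\cos a_*=c-1,\qquad \lambda=\sin a_*=\frac{1-\cos a_*}{a_*},\qquad \lambda^2-c^2=2k . \label{eq:consts}
\end{equation}
Choose $\omega=icD\Omega$, and define $\theta\in(-\pi/4,\pi/4)$ by $\tan\theta=\tanh\beta$. Expanding the norm, we obtain $|z|^2\left(\lambda^2-\|v(z)-\omega\|^2\right)=2Q$, where
\begin{equation}
Q=k(\alpha^2+\beta^2)-1+(\cos\alpha+c\alpha\sin\alpha)\cos\theta+c\beta\sin\theta\cos\alpha . \label{eq:Q}
\end{equation}
Appendix \ref{ap:qubit} proves that $Q\ge0$ for all $z$. Every $v(z)$ thus lies within $\lambda$ of $\omega$, and Eqn.~\ref{eq:sandwich} gives $\kappa\le2\lambda$. This equals the lower bound at $a=a_*$, which completes Result 2.

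\subsection{Where the Wave Function Vanishes}\label{sec:nodes}

In all three parts of Result 3 we have $\delta=0$, for almost every basis in the case of (c). The claimed errors are much larger than $r$. By Eqn.~\ref{eq:R}, it is therefore enough to compute $R^2=\EE F(\epsilon w)$.

In (a) and (b), the complement of any neighborhood of $Z$ contributes $O(\epsilon^4)$, by Eqn.~\ref{eq:F}. Cover $Z$ with finitely many charts $(y,u)$ in which $y=\psi(x)$, where $y$ is real in (a) and complex in (b). With a partition of unity, each chart contributes
\begin{equation}
\iint|y|^2\,F\!\left(\frac{\epsilon b(y,u)}{y}\right)j(y,u)\,dy\,du,\qquad b=A\psi, \label{eq:chart}
\end{equation}
where $j$ is continuous with compact support. By the coarea formula, the measures $j(0,u)\,du$ add up to $dS/|\nabla\psi|$ in (a), and to $dS/|\nabla\Re\psi\wedge\nabla\Im\psi|$ in (b).

For nodes, substitute $y=\epsilon s$, which extracts a factor $\epsilon^3$. By Eqn.~\ref{eq:F}, the remaining integrand is at most a constant times $\min(1,s^{-2})$. It converges for almost every $s$, because $F$ is continuous off at most two lines $\beta=\text{const}\neq0$ (Appendix \ref{ap:taylor}). Dominated convergence gives Eqn.~\ref{eq:node}. The coefficient is positive, since $J(b)>0$ for $b\ne0$.

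For vortices, fix a large number $K$. The regions $|y|<K\epsilon$ and $|y|>1/K$ each contribute $O_K(\epsilon^4)$ to Eqn.~\ref{eq:chart}. Between them, Eqn.~\ref{eq:t2} shows that the integrand is
\begin{equation}
\frac{\epsilon^4}{|y|^2}\left[\left\|\varrho\!\left(b(0,u)e^{-i\arg y}\right)\right\|^2j(0,u)+o(1)\right],
\end{equation}
where the $o(1)$ tends to zero uniformly as $K\to\infty$. By Eqn.~\ref{eq:rho}, the angular average of $\|\varrho\|^2$ is $|b|^4(2m_4+\sigma^4)/8$. The integral of $|y|^{-2}$ over the annulus is $2\pi\ln(1/\epsilon)+O_K(1)$. Letting $\epsilon\to0$ and then $K\to\infty$ gives Eqn.~\ref{eq:vortex}.

For random bases, center $A$, so that $\psi$ and $\eta=A\psi/\Delta A$ are orthonormal. The overlaps of a Haar random vector with these two have the law of $(g_1,g_2)/\|g\|$, where $g$ is a standard complex Gaussian vector. The length and direction of $g$ are independent. The averaged Born distribution of $\zeta=w/\Delta A$ is therefore the law of $g_2/g_1$ weighted by $|g_1|^2$. Its density is $\frac2\pi(1+|\zeta|^2)^{-3}$, so
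\begin{equation}
\overline{R^2}=\frac2\pi\int_\CC\frac{F(\epsilon\Delta A\,\zeta)}{(1+|\zeta|^2)^3}\,d^2\zeta .
\end{equation}
The same argument on the annulus $K<|\zeta|<1/(K\epsilon)$ gives Eqn.~\ref{eq:haar}. Here the logarithm is produced by the averaging, since each basis without dark outcomes has $E=O(\epsilon^2)$.

For an example, take the von Neumann probe with $\sigma=1$. On the real and imaginary axes, $F=2+\rho^2-2(1+\rho^2)e^{-\rho^2/2}$. An integration by parts gives
\begin{equation}
\int_\RR\frac{F}{\rho^4}\,d\rho=\frac23\int_\RR\left[\frac{1-e^{-\rho^2/2}}{\rho^2}+e^{-\rho^2/2}\right]d\rho=\frac43\sqrt{2\pi}.
\end{equation}
Restoring $\sigma$, we get $J(b)=\frac43\sqrt{2\pi}\,|\sigma b|^3$ for real or imaginary $b$. Now weakly measure the momentum of the first excited oscillator state, $\psi=\sqrt2\,\pi^{-1/4}xe^{-x^2/2}$, and postselect on position. Then
\begin{equation}
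E^2\sim\frac{8\sqrt2}{3}\,(\epsilon\sigma)^3 .
\end{equation}

\subsection{What an Experimenter Could Notice}\label{sec:stat}

Keep the hypotheses of Result 1(c). Let $T$ be the trace distance between the exact and approximate states of the recorded outcome together with the probe. It bounds the error in every probability for a single run. I claim that
\begin{equation}
T\le\epsilon^2\left[\tfrac12\sqrt{m_4}\,\|A^2\psi\|+M\sigma^2\|A\psi\|^2+\tfrac12\kappa^2(\Delta A)^2\right]. \label{eq:T}
\end{equation}
For a centered probe, this is a second-order bound that holds uniformly over all POVMs.

To prove it, put $\Theta=\Psi-\Phi$. At the outcome $x$, the unnormalized probe states differ by
\begin{equation}
\tr_{\mathcal G}\left(|\Phi(x)\rangle\langle\Theta(x)|+|\Theta(x)\rangle\langle\Phi(x)|+|\Theta(x)\rangle\langle\Theta(x)|\right).
\end{equation}
The vector $\chi(x)$ of Eqn.~\ref{eq:split} drops out of the cross terms, being orthogonal to $\psi(x)$. Each cross term thus has trace norm at most $\|\psi(x)\|\,\|\Psi(x)-L(x)\|+\|\psi(x)\|^2F(\epsilon w)^{1/2}$. Integrating and applying the Cauchy--Schwarz inequality gives $T\le r+\EE F(\epsilon w)^{1/2}+E^2/2$. Eqns.~\ref{eq:pyth}, \ref{eq:uniform} and \ref{eq:F} then give Eqn.~\ref{eq:T}.

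Over many runs, the relevant quantity is $E$. The trace distance between $\Psi^{\otimes N}$ and $\Phi^{\otimes N}$ is
\begin{equation}
T_N=\sqrt{1-|\av{\Psi,\Phi}|^{2N}}\le\sqrt N\,E .
\end{equation}
Conversely, the lower bound in Eqn.~\ref{eq:F} used only norms, so $\|\Psi-e^{i\vartheta}\Phi\|\ge\Lambda/2-r$ for every phase $\vartheta$. If $E/\epsilon^2\to\infty$, it follows that $1-|\av{\Psi,\Phi}|\asymp E^2$. In that case $T_N\to0$ when $NE^2\to0$, and $T_N\to1$ when $NE^2\to\infty$.

Resolving a pointer shift of order $\epsilon$ takes on the order of $\epsilon^{-2}$ runs. If $\delta>0$, the error becomes detectable on that same scale. With nodes it becomes detectable at $N\asymp\epsilon^{-3}$, and with vortices at $N\asymp\epsilon^{-4}/\ln(1/\epsilon)$.

\section{Epilogue}

\subsection{The Final Tally}

The weak value approximation converges for every probe. Its error is at most $\kappa\epsilon\Delta A$ at every coupling, with the best constant given by Eqn.~\ref{eq:kappa}. For a centered probe, and under the stated moment conditions, the error is $o(\epsilon)$ exactly when $\delta=0$. It is $O(\epsilon^2)$ exactly when, in addition, the weak value has a finite fourth moment. Ordinary nodes and vortices violate that last condition.

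I evaluated $\kappa$ in closed form for the qubit probe. For the von Neumann probe I have the exact variational formula and the bounds of Result 2, but no closed form.

\subsection{Debts to Acknowledge}

The formulation in terms of the joint state, with normalized shifted probes, is Bauml's \cite{Bauml}. Keeping the linearized state $L$ when the weak value is large is standard \cite{Duck,WuLi,Kofman}. Forms of Eqn.~\ref{eq:pyth} appear in \cite{Hosoya,Hofmann,Lee}. The distribution of weak values over random postselections was computed by Botero \cite{Botero}, and related distributions by Berry and Shukla \cite{Berry}. The benchmark $E=o(\epsilon)$ is modeled on Le Cam's differentiability in quadratic mean \cite{LeCam}. The dark-outcome term is akin to the known discontinuity of Fisher information at vanishing probabilities \cite{Safranek}.

The expression $\Gamma$ parallels the extremal distances between random vectors with given covariances \cite{Olkin}. The free center in Eqn.~\ref{eq:sandwich} was suggested by the operator norm estimate of Choi and Li \cite{Choi}. The number $\max_{a>0}(1-\cos a)/a$ also occurs in Chau's quantum speed limit \cite{Chau}.

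\appendix

\section{Expanding the Shifted Probe}\label{ap:taylor}

Let $I$ be the set of $\beta$ for which $\Omega$ is in the domain of $e^{-\beta D}$. It is an interval containing zero. Let $j\in\{0,1,2\}$, suppose that $\Omega$ is in the domain of $D^j$, and let $T_j$ be the Taylor polynomial of degree $j$ of the exponential. I claim that
\begin{equation}
\|[f_z(D)-T_j(izD)]\Omega\|=o(|z|^j). \label{eq:taylor}
\end{equation}
For each real $d$, the quotient $|f_z(d)-T_j(izd)|/|z|^j$ tends to zero. It suffices to dominate it by a function that is square integrable for the spectral distribution of $D$ in $\Omega$.

If $|zd|\le1$, then $f_z(d)=e^{izd}$, and the quotient is at most $e|d|^j$. If $|zd|>1$, then $|T_j(izd)|\le e|zd|^j$. The same bound holds for $|f_z(d)|$, unless $\beta\in I$ and $-\beta d>1$. For that last case, fix one nonzero $\beta_0\in I$ of each sign that occurs in $I$. If $\beta$ has the sign of $\beta_0$ and $|\beta|\le|\beta_0|/2$, then $-\beta_0d=|\beta_0d|$ and
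\begin{equation}
|f_z(d)|\le|zd|^je^{-\beta_0d/2}\le\text{const}\cdot|z|^je^{-\beta_0d}.
\end{equation}
The function $e^{-\beta_0d}$ is square integrable, so Eqn.~\ref{eq:taylor} holds.

For $j=0$, normalization gives Eqn.~\ref{eq:t0}. For $j=1$, we get $\|f_z(D)\Omega\|=1-\beta\av D+o(|z|)$, and hence Eqn.~\ref{eq:t1}. For $j=2$ and $\beta\av D=0$,
\begin{equation}
\|f_z(D)\Omega\|^2=1+\left(|z|^2-\Re(z^2)\right)\sigma^2+o(|z|^2)=1+2\beta^2\sigma^2+o(|z|^2),
\end{equation}
which gives Eqn.~\ref{eq:t2}.

Finally, dominated convergence shows that $\Omega_z$ is continuous wherever $\beta$ is not an endpoint of $I$. It is also continuous at every real point, by Eqn.~\ref{eq:t0} and $\Omega_{a+z}=e^{iaD}\Omega_z$. Any discontinuities therefore lie on at most two lines $\beta=\text{const}\ne0$.

\section{Proof of $Q\ge0$}\label{ap:qubit}

The bounds on $a_*$ give $0.31<c<0.312$, $k>0.2139$ and $\lambda>0.72$. For $|z|\ge4$,
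\begin{equation}
\|v(z)-\omega\|\le\frac{1+\sqrt{1+c^2|z|^2}}{|z|}\le\frac14+\sqrt{\frac1{16}+c^2}<0.65<\lambda ,
\end{equation}
so $Q>0$ there. Since $Q$ is even in both $\alpha$ and $\beta$, I may assume $0\le\alpha\le4$ and $\beta\ge0$.

\emph{The real axis.} At $\beta=0$, the quantity $Q$ reduces to
\begin{equation}
g(\alpha)=k\alpha^2-1+\cos\alpha+c\alpha\sin\alpha .
\end{equation}
We have $g'=\alpha h$, where $h=2k-(1-c)\alpha^{-1}\sin\alpha+c\cos\alpha$. By Eqn.~\ref{eq:consts}, $g(0)=g(a_*)=h(a_*)=0$. Also
\begin{equation}
h'=(1-c)\frac{\sin\alpha-\alpha\cos\alpha}{\alpha^2}-c\sin\alpha .
\end{equation}
On $[\pi,4]$ this is positive. On $(0,\pi)$ the ratio $h'/\sin\alpha$ is strictly increasing, because
\begin{equation}
\frac{1-\alpha\cot\alpha}{\alpha^2}=\sum_{n\ge1}\frac{2}{n^2\pi^2-\alpha^2}.
\end{equation}
Thus $h'$ changes sign at most once on $(0,4]$, from negative to positive. By Rolle's theorem, $h$ has a zero $a_1\in(0,a_*)$. Its zeros are therefore exactly $a_1$ and $a_*$.

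It follows that $g$ increases on $[0,a_1]$, decreases on $[a_1,a_*]$ and increases on $[a_*,4]$. Hence $g\ge0$ on $[0,4]$. The lower bounds on $c$ and $k$ give $g(1/2)>0.005$ and $g(2)>0.003$, so
\begin{equation}
g>0.003\quad\text{on }[\tfrac12,2]. \label{eq:slack}
\end{equation}

\emph{Away from the real axis.} Put
\begin{equation}
u=1-\cos\theta,\qquad S=\beta\sin\theta,\qquad m(\alpha)=k\alpha^2-1+2k+2c\cos\alpha .
\end{equation}
Then Eqn.~\ref{eq:Q} reads
\begin{equation}
Q=g\cos\theta+u(k\alpha^2-1)+k\beta^2+cS\cos\alpha .
\end{equation}
From $\beta\ge\tanh\beta=\tan\theta$ and $\sin^2\theta=u(1+\cos\theta)$, we obtain
\begin{equation}
S\ge2u,\qquad \beta^2-S\ge u\tan^2\theta\ge\frac{2u^2}{\cos\theta},\qquad S\le\frac{\beta^2+\sin^2\theta}2\le\frac{\beta^2}2+u . \label{eq:S}
\end{equation}

Suppose first that $\alpha\le2$. Then $k+c\cos\alpha=c(\cos\alpha-\cos a_*)>0$. The first two bounds of Eqn.~\ref{eq:S}, followed by the arithmetic--geometric mean inequality, give
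\begin{equation}
Q\ge g\cos\theta+um+\frac{2ku^2}{\cos\theta}\ge u\left(m+\sqrt{8kg}\right).
\end{equation}
With $y=\alpha^2\le4$, the Taylor bound of degree six gives $\cos\alpha\ge1-y/2+13y^2/360$. Therefore
\begin{equation}
m\ge(2k+2c-1)-c^2y+\frac{13c}{180}y^2\ge0.0478-0.0974\,y+0.0223\,y^2 .
\end{equation}
This quadratic is positive for $y\le1/4$, and it always exceeds $-0.06$. For $1/2\le\alpha\le2$, Eqn.~\ref{eq:slack} gives $\sqrt{8kg}>0.07$. So $Q\ge0$ whenever $\alpha\le2$.

Suppose finally that $2\le\alpha\le4$, where $\cos\alpha<0$. Use the last bound of Eqn.~\ref{eq:S}, and then $k>c/2$ and $\beta^2\ge2u$:
\begin{equation}
k\beta^2+cS\cos\alpha\ge\beta^2\left(k+\tfrac c2\cos\alpha\right)+cu\cos\alpha\ge2u(k+c\cos\alpha).
\end{equation}
Thus $Q\ge um$. On this interval $m'\ge4k-2c>0$, and $m(2)=6k-1+2c\cos2>0.02$. Hence $Q\ge0$ here too, and the proof is complete.

\end{document}
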